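\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Sp}{\Sigma_{\frakp}}
\newcommand{\tSp}{\widetilde{\Sigma_{\frakp}}}
\newcommand{\tSs}{\widetilde{\Sigma^{*}}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Spherical conical metrics and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Zhu used multivalued minimal surfaces to decide when a spherical conical metric has a $2$-eigenfunction that is not a coordinate of its developing map. They deduced that this never happens on a sphere with at most three cone points. We give short elementary proofs of both results, for arbitrary cone angles and arbitrary monodromy. The $(2,0)$-part of the Hessian of a $2$-eigenfunction is holomorphic, so the mean value property bounds it by the Dirichlet energy of the eigenfunction. This alone shows that its poles are at most simple. The theorem on three cone points then follows without minimal surfaces, period conditions, or any expansion at the cone points.
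\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a metric of curvature one with conical singularities on a compact Riemann surface $\Sigma$. Linearizing the curvature equation at $g$ gives the operator $\Delta_g-2$, and Mazzeo and Zhu~\cite{MZ} showed that its kernel on the Friedrichs domain governs the obstructions to deforming $g$. Part of this kernel is visible at once. Away from the cone points there is a multivalued local isometry $\phi$ to the unit sphere $\bS^2\subset\bbR^3$, and a linear function of $\phi$ is a $2$-eigenfunction whenever it is single-valued~\cite{XZ}. Karpukhin and Zhu~\cite{KZ} asked what else the kernel can contain.

\begin{definition}
A $2$-eigenfunction of the Friedrichs Laplacian of $g$ is \emph{extra} if it is not of the form $(\phi,s)$ with $s\in\bbR^3$.
\end{definition}

They characterized the metrics with an extra eigenfunction by the existence of a meromorphic one-form with prescribed poles and periods \cite[Theorem~3.4]{KZ}. From this criterion they derived the following result \cite[Theorem~1.2]{KZ}.

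\begin{theorem}\label{t:three}
A spherical conical metric on $\bS^2$ with at most three cone points has no extra eigenfunctions.
\end{theorem}

The purpose of this paper is to give simpler proofs of Theorem~\ref{t:three} and of the criterion, which is Theorem~\ref{t:criterion} below. The twistor construction of examples in the second part of~\cite{KZ} is a separate matter and is not considered here.

The proof in~\cite{KZ} builds a multivalued minimal surface from an eigenfunction $u$ and passes to its Weierstrass data. It then expands the Weierstrass integral at each cone point, in a coordinate that puts the developing map in normal form. We work with $u$ itself. The coefficient $q$ of the $(2,0)$-part of its Hessian is holomorphic. View a punctured neighbourhood of a cone point as a half-infinite cylinder. The mean value property and one integration by parts give
\[
|q|\le C\,\|\nabla u\|_{L^2(D)}\quad\text{at the centre of each unit disc $D$ in the cylinder.}
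\]
Since $u$ has finite energy, $q$ tends to zero along the cylinder, which says exactly that the pole is at most simple. Theorem~\ref{t:three} follows by counting poles. For the criterion we also need the converse statement, that a simple pole forces $u$ to be bounded, and this takes one integration along a ray. Both estimates use only the definition of a cone point, and they treat integer and non-integer angles alike.

The algebraic ingredients are not new. The support function and its quadratic differential were applied to branched covers by Montiel and Ros~\cite{MR}; see also~\cite{EK,Nay}. The final count of poles is the one in~\cite{KZ}. The same differential serves as a holomorphic invariant of the linearized Liouville equation in~\cite{LWY,CZ}. Chou, Wang and Wu~\cite[Lemma~3.8]{CWW}, who rely on the criterion of~\cite{KZ}, identify it with the $(2,0)$-part of the Hessian, and its vanishing is Obata's equation~\cite{Obata}. Xu and Zhu~\cite{XZ} analyse this part of the Hessian at cone points by Fourier series, for a different self-adjoint extension. Bonsante and Seppi~\cite{BS} relate simple poles to square-integrable Codazzi tensors on hyperbolic cone surfaces. Our contribution is the treatment of the cone points in Proposition~\ref{p:cone}, which lets the classical identities do the rest.

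\subsection*{Organization of the paper}
In~\S\ref{s:metrics} we fix notation and prove a lemma on Dirichlet integrals. In~\S\ref{s:extra} we prove Theorem~\ref{t:three} and then the criterion. The numbering of statements in~\cite{KZ} refers to the arXiv version of April 2021.

\section{Spherical conical metrics}\label{s:metrics}

Let $\Sigma$ be a compact connected Riemann surface, let $\frakp\subset\Sigma$ be finite, and put $\Sp=\Sigma\setminus\frakp$. A \emph{spherical conical metric} is a smooth conformal metric $g$ of curvature one on $\Sp$ with the following behaviour at each $p\in\frakp$. In a coordinate $\zeta$ centred at $p$,
\[
g=e^{2h}|\zeta|^{2\beta-2}|d\zeta|^2,
\]
where $\beta>0$ and $h$ is continuous at $0$. The cone angle at $p$ is $2\pi\beta$.

In any local coordinate $z$ on $\Sp$ we write $g=e^{2v}|dz|^2$. The curvature condition and the equation $\Delta_gu=2u$ are, respectively,
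\begin{equation}\label{e:pde}
v_{z\bar z}=-\tfrac14e^{2v},\qquad u_{z\bar z}=-\tfrac12e^{2v}u.
\end{equation}
It suffices to consider real $u$. The Friedrichs domain consists of those $u$ with $\Delta_gu\in L^2$ that lie in the closure of $C_c^\infty(\Sp)$ for the norm $\bigl(\int (u^2+|du|_g^2)\,dA_g\bigr)^{1/2}$. Its eigenfunctions are smooth on $\Sp$ by interior regularity. In~\cite{KZ} the Friedrichs $2$-eigenfunctions are described as the bounded solutions of $\Delta_gu=2u$. Proposition~\ref{p:cone} will show that the two descriptions agree.

Let $\tSp$ be the universal cover of $\Sp$. Since $g$ has curvature one, there is a local isometry $\phi\colon\tSp\to\bS^2\subset\bbR^3$. For each deck transformation $\gamma$ one has $\phi\circ\gamma=A_\gamma\phi$, where $A_\gamma\in\operatorname{SO}(3)$ is the \emph{monodromy}. Extend the inner product $(\cdot,\cdot)$ of $\bbR^3$ bilinearly to $\CC^3$. The vectors $\phi,\phi_z,\phi_{\bar z}$ form a basis of $\CC^3$, with
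\begin{equation}\label{e:frame}
(\phi,\phi)=1,\qquad(\phi,\phi_z)=(\phi_z,\phi_z)=0,\qquad(\phi_z,\phi_{\bar z})=\tfrac12e^{2v}.
\end{equation}
The Gauss formula $\nabla^2\phi=-g\,\phi$ for the unit sphere reads
\begin{equation}\label{e:gauss}
\phi_{zz}=2v_z\phi_z,\qquad\phi_{z\bar z}=-\tfrac12e^{2v}\phi.
\end{equation}

Near a cone point we rescale $\zeta$ so that the chart contains the disc $|\zeta|\le1$ and no other cone point. We then set $\zeta=e^{-z}$, $z=t+i\theta$. The punctured disc becomes the cylinder $\mC=[0,\infty)\times(\bbR/2\pi\mathbb{Z})$, on which
\begin{equation}\label{e:cylinder}
v=-\beta t+h,\qquad h\text{ bounded}.
\end{equation}
Gradients and integrals on $\mC$ are taken in the flat metric. This does not affect Dirichlet integrals, which are conformally invariant.

\begin{lemma}\label{l:energy}
If $a$ is a smooth bounded real function on $\mC$ and $a_{z\bar z}\in L^1(\mC)$, then $\nabla a\in L^2(\mC)$. In particular, $\nabla h\in L^2(\mC)$.
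\end{lemma}

\begin{proof}
The function $m(t)=\frac12\int_0^{2\pi}a^2\,d\theta$ is bounded, and by Green's formula
\[
m'(T)-m'(0)=\int_{\{t\le T\}}\bigl(|\nabla a|^2+4a\,a_{z\bar z}\bigr).
\]
If $\nabla a\notin L^2$, then $m'(T)\to+\infty$, which is impossible. The last assertion holds because $h_{z\bar z}=-\frac14e^{2v}=O(e^{-2\beta t})$.
\end{proof}

\section{Extra eigenfunctions}\label{s:extra}

For a smooth real function $u$ on $\Sp$ or $\tSp$, put
\[
q=\nabla^2u(\partial_z,\partial_z)=u_{zz}-2v_zu_z,\qquad\sigma_u=2q\,dz^2.
\]
As the Hessian is a tensor, $\sigma_u$ does not depend on the coordinate. If $\Delta_gu=2u$, then $\sigma_u$ is holomorphic, because~\eqref{e:pde} gives
\[
q_{\bar z}=-\tfrac12e^{2v}(u_z+2v_zu)+\tfrac12e^{2v}u_z+v_ze^{2v}u=0.
\]
Denote by $\mQ$ the space of holomorphic quadratic differentials on $\Sp$ that have at most a simple pole at each point of $\frakp$.

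We also associate with $u$ the map
\[
X_u=u\phi+d\phi(\nabla_g u)\colon\tSp\to\bbR^3.
\]
It satisfies $(X_u,\phi)=u$ and $(X_u,d\phi)=du$. Hence $(dX_u,\phi)=0$, and the next proposition applies to it.

\begin{proposition}\label{p:support}
Let $X\colon\tSp\to\bbR^3$ be a smooth map with $(dX,\phi)=0$, and let $u=(X,\phi)$. Then
\begin{equation}\label{e:general}
X_z=2e^{-2v}\Bigl(q\,\phi_{\bar z}+\bigl(u_{z\bar z}+\tfrac12e^{2v}u\bigr)\phi_z\Bigr).
\end{equation}
In particular, if $\Delta_gu=2u$, then
\begin{equation}\label{e:Xz}
X_z=2e^{-2v}q\,\phi_{\bar z}.
\end{equation}
\end{proposition}

\begin{proof}
We have $u_z=(X,\phi_z)$ and $u_{\bar z}=(X,\phi_{\bar z})$. Differentiating these in $z$ and using~\eqref{e:gauss}, we get
\[
(X_z,\phi_z)=u_{zz}-2v_zu_z,\qquad(X_z,\phi_{\bar z})=u_{z\bar z}+\tfrac12e^{2v}u.
\]
Together with $(X_z,\phi)=0$ and~\eqref{e:frame}, this is~\eqref{e:general}.
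\end{proof}

All the analysis is contained in the following statement.

\begin{proposition}\label{p:cone}
For a smooth solution $u$ of $\Delta_gu=2u$ on $\Sp$, the following are equivalent:
\begin{itemize}
\item[1)] $u$ is bounded;
\item[2)] $u$ has finite Dirichlet integral;
\item[3)] $\sigma_u\in\mQ$.
\end{itemize}
They hold if and only if $u$ belongs to the Friedrichs domain.
\end{proposition}

\begin{proof}
Each condition concerns only the cone points, so we work on one cylinder $\mC$. There $\sigma_u=2q\,\zeta^{-2}d\zeta^2$, and $q$ is a holomorphic function of $\zeta\ne0$. By Riemann's removable singularity theorem, the pole is at most simple if and only if $q\to0$ as $t\to\infty$, and in that case $q=O(e^{-t})$.

$1)\Rightarrow2)$. Since $u_{z\bar z}=-\frac12e^{2v}u=O(e^{-2\beta t})$, Lemma~\ref{l:energy} applies.

$2)\Rightarrow3)$. Let $D\subset\mC$ be a disc of radius $1$ with centre $z_1$. Let $\chi$ be the translate to $D$ of a fixed smooth radial function of integral $1$ with compact support in the unit disc. By the mean value property and integration by parts,
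\[
q(z_1)=\int_Dq\,\chi=-\int_Du_z\,(\chi_z+2v_z\chi).
\]
By~\eqref{e:cylinder} we have $2v_z=2h_z-\beta$. The Cauchy--Schwarz inequality therefore gives
\[
|q(z_1)|\le C\bigl(1+\|\nabla h\|_{L^2(\mC)}\bigr)\|\nabla u\|_{L^2(D)},
\]
with $C$ independent of $z_1$. The norm of $\nabla h$ is finite by Lemma~\ref{l:energy}. Since $\nabla u\in L^2(\mC)$, the last factor tends to $0$ as $\Re z_1\to\infty$. Thus $q\to0$.

$3)\Rightarrow1)$. Lift a ray $\theta=\mathrm{const}$ to $\tSp$, and regard $\phi$ and $X=X_u$ as functions of $t$ along it. Below, $C$ denotes constants independent of the ray. From $|\phi'|=e^v$ and~\eqref{e:Xz} we obtain, for $0\le t\le T$,
\[
|\phi(T)-\phi(t)|\le Ce^{-\beta t},\qquad|X'(t)|\le Ce^{-v}|q|\le Ce^{(\beta-1)t}.
\]
Because $(X'(t),\phi(t))=0$,
\[
u(T)=(X(T),\phi(T))=(X(0),\phi(T))+\int_0^T\bigl(X'(t),\phi(T)-\phi(t)\bigr)\,dt.
\]
The integrand is $O(e^{-t})$, and $|X(0)|^2=u^2+|du|_g^2$ is bounded on the circle $t=0$. Hence $u$ is bounded.

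Finally, every element of the Friedrichs domain satisfies $2)$. Conversely, suppose that $u$ satisfies $1)$ and $2)$. On each cylinder, multiply $u$ by the cutoff that decreases linearly from $1$ to $0$ on $T\le t\le2T$. This cutoff has Dirichlet integral $2\pi/T$, and $g$ has finite area, so the products converge to $u$ in the norm of~\S\ref{s:metrics}. They are Lipschitz with compact support in $\Sp$, so $u$ is in the Friedrichs domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $u$ be a $2$-eigenfunction. By the implication $2)\Rightarrow3)$, the differential $\sigma_u$ has at most three poles, all simple. A nonzero meromorphic quadratic differential on the sphere has four more poles than zeros, counted with multiplicity, so $\sigma_u=0$. By~\eqref{e:Xz} the real map $X_u$ is a constant $s$, and $u=(\phi,s)$.
\end{proof}

\begin{remark}
The function $(\phi,s)$ is bounded, and it is single-valued exactly when the monodromy fixes $s$. So under the hypotheses of Theorem~\ref{t:three} the $2$-eigenspace is isomorphic to the fixed subspace of the monodromy in $\bbR^3$, and its dimension is $0$, $1$ or $3$.
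\end{remark}

We now turn to the criterion, for an arbitrary surface $\Sigma$. Its formulation uses a meromorphic \emph{developing map} $f$. This is related to $\phi$ and $g$ by
\[
\phi=\frac{(2\Re f,\,2\Im f,\,|f|^2-1)}{1+|f|^2},\qquad e^{2v}=\frac{4|f_z|^2}{(1+|f|^2)^2}.
\]
Put $N=(1-f^2,\,i(1+f^2),\,2f)$. Differentiating the first formula gives $\phi_{\bar z}=\overline{f_z}\,(1+|f|^2)^{-2}N$, that is,
\begin{equation}\label{e:N}
N/f_z=4e^{-2v}\phi_{\bar z}.
\end{equation}

Let $\Sigma^*$ be $\Sigma$ with only the cone points having $\beta\notin\mathbb{Z}$ removed. A developing map extends meromorphically across every cone point with $\beta\in\mathbb{Z}$, see~\cite{CWWX}, so $f$ is defined on the universal cover $\tSs$ of $\Sigma^*$. We need this fact only in order to state the theorem as in~\cite{KZ}. Fix $z_0\in\tSp$, and use the same letter for its images in $\tSs$ and $\Sp$. For a loop $\gamma$ in $\Sp$ based at $z_0$, the symbol $\int_\gamma$ denotes integration along the lift starting at $z_0$. We identify $\gamma$ with the deck transformation of $\tSp$ that takes $z_0$ to the endpoint of this lift.

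\begin{theorem}\label{t:criterion}
A spherical conical metric $g$ has an extra eigenfunction if and only if there is a nonzero meromorphic one-form $\omega$ on $\tSs$ with the following properties:
\begin{itemize}
\item[(a)] all poles of $\omega$ and $f^2\omega$ lie over cone points with $\beta\in\mathbb{Z}$;
\item[(b)] there is $X_0\in\bbR^3$ such that, for every loop $\gamma$ in $\Sp$ based at $z_0$,
\[
\frac12\Re\int_\gamma N\omega=(A_\gamma-1)X_0;
\]
\item[(c)] $\omega\,df$ descends to $\Sigma^*$ and extends to a meromorphic quadratic differential on $\Sigma$ with at most simple poles at the cone points.
\end{itemize}
More precisely, $u\mapsto\sigma_u/df$ is a real-linear map from the $2$-eigenspace onto the space of all forms satisfying \textup{(a)--(c)}. Its kernel consists of the eigenfunctions $(\phi,s)$.
\end{theorem}

\begin{proof}
At each point lying over $\Sp$, either $f$ or $1/f$ is a local coordinate, and $\omega\,df=-f^2\omega\,d(1/f)$. Hence (a) and (c) together say precisely that $\omega=\sigma/df$ for some $\sigma\in\mQ$.

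Take such a form, write $\sigma=2\hat q\,dz^2$, and let $X_0\in\bbR^3$. The form $N\omega$ is holomorphic on $\tSp$, so we may define $X=X_0+\frac12\Re\int_{z_0}^zN\omega$ there. By~\eqref{e:N}, this is the unique real map with
\begin{equation}\label{e:primitive}
X_z=2e^{-2v}\hat q\,\phi_{\bar z},\qquad X(z_0)=X_0.
\end{equation}
The differentials $\sigma$ and $g$ are invariant under deck transformations, and $\phi\circ\gamma=A_\gamma\phi$. So~\eqref{e:primitive} gives $d(X\circ\gamma)=A_\gamma\,dX$, and $X\circ\gamma-A_\gamma X$ is constant. Evaluating it at $z_0$, we see that (b) holds for this $X_0$ if and only if
\begin{equation}\label{e:equivariant}
X\circ\gamma=A_\gamma X\quad\text{for all }\gamma.
\end{equation}

Let $u$ be a $2$-eigenfunction. Then $\sigma_u\in\mQ$ by Proposition~\ref{p:cone}. The map $X_u$ satisfies~\eqref{e:equivariant} by its definition. By~\eqref{e:Xz} it also satisfies~\eqref{e:primitive} with $\sigma=\sigma_u$ and $X_0=X_u(z_0)$. Thus $\sigma_u/df$ has properties (a)--(c). If it vanishes, then $X_u$ is constant and $u=(\phi,s)$. If $u=(\phi,s)$, then it vanishes by~\eqref{e:gauss}.

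Conversely, let $\omega=\sigma/df$ satisfy (a)--(c), and define $X$ using the vector $X_0$ from (b). By~\eqref{e:equivariant}, the function $u=(X,\phi)$ descends to $\Sp$. By~\eqref{e:primitive} we have $(dX,\phi)=0$, so Proposition~\ref{p:support} applies. Comparing~\eqref{e:general} with~\eqref{e:primitive} gives $\Delta_gu=2u$ and $\sigma_u=\sigma\in\mQ$. By Proposition~\ref{p:cone}, $u$ belongs to the Friedrichs domain.
\end{proof}

\end{document}
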